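\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{{\mathord{\mathbb R}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[The Two-Dimensional Indirect Coulomb Energy]
{\textbf{An Elementary Estimate on the Two-Dimensional Indirect Coulomb Energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the Benguria--Gallegos--Tu\v{s}ek
lower bound on the indirect Coulomb energy in two dimensions. The proof counts
particles in disks and applies Jensen's inequality. It gives more than the
original bound: the gradient term can be dropped, and the constant
$\beta\approx 5.90$ can be replaced by $\pi^{3/2}/2\approx 2.78$.
\end{abstract}

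\maketitle

\section{Introduction}

The Coulomb repulsion in a state $\psi$ of $N$ electrons is not determined by
the single particle density $\rho$. In density functional theory it is
therefore compared with the {\it direct term}
\begin{equation}
D(\rho,\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\dd x\,\dd y,
\end{equation}
and one looks for lower bounds, involving $\rho$ only, on the {\it indirect
term} $E$, the amount by which the expected repulsion exceeds $D(\rho,\rho)$. In
three dimensions Lieb \cite{Li79} proved in 1979 that $E\ge-C\int\rho^{4/3}$
with $C=8.52$. The constant was lowered to $1.68$ by Lieb and Oxford
\cite{LiOx81} and to $1.58$ by Lewin, Lieb, and Seiringer \cite{LeLiSe22}, and a
recent preprint of P\'alsson \cite{Pa26} reaches $1.4508$.

For electrons confined to a plane, Lieb, Solovej, and Yngvason
\cite[Lemma 5.3]{LiSoYn95} showed that $E\ge -C_{LSY}\int\rho^{3/2}$ with
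$C_{LSY}=192\sqrt{2\pi}\approx481.27$, by means of the Hardy--Littlewood maximal
inequality. Benguria, Gallegos, and Tu\v{s}ek \cite{BeGaTu12} brought the
constant down to any number larger than
\[
\beta=\left(\frac43\right)^{3/2}\sqrt{5\pi-1}\approx5.9045
\]
by allowing a gradient correction. They deduce their bound from the stability of
an auxiliary molecule, which they establish with a Coulomb uncertainty principle,
a decomposition into Voronoi cells, and the Lieb--Yau electrostatic inequality.
Other gradient corrections were treated by the same method in \cite{BeTu12}.

Here we prove the theorem of \cite{BeGaTu12}, which is inequality \eqref{eq:BGT}
below, without any of these tools and without the maximal function. We obtain it
from a stronger and purely local bound.

\begin{theorem}[Lower bound on the indirect Coulomb energy in the plane]
\label{thm:main}
Let $\psi\in L^2(\R^{2N})$ be a symmetric or antisymmetric wave function of norm
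one, whose density
\[
\rho_\psi(x)=N\int_{\R^{2(N-1)}}|\psi(x,x_2,\dots,x_N)|^2\,\dd x_2\dots\dd x_N
\]
belongs to $L^{3/2}(\R^2)$. Then $D(\rho_\psi,\rho_\psi)$ is finite, and
\begin{equation}\label{eq:local}
E(\psi)\equiv\Big\langle\psi,\sum_{i<j}|x_i-x_j|^{-1}\psi\Big\rangle
-D(\rho_\psi,\rho_\psi)
\ge-\frac{\pi^{3/2}}{2}\int_{\R^2}\rho_\psi^{3/2}\,\dd x.
\end{equation}
In particular, for every $\epsilon>0$,
\begin{equation}\label{eq:BGT}
E(\psi)\ge-(1+\epsilon)\beta\int_{\R^2}\rho_\psi^{3/2}\,\dd x
-\frac{4}{\beta\epsilon}\int_{\R^2}|\nabla\rho_\psi^{1/4}|^2\,\dd x.
\end{equation}
\end{theorem}

\begin{remarks}
\leavevmode

\noindent
i) The assumption $\rho_\psi\in L^{3/2}(\R^2)$ is no restriction, since
otherwise the right sides of \eqref{eq:local} and \eqref{eq:BGT} are $-\infty$.
The last integral in \eqref{eq:BGT} is read as $+\infty$ if
$\nabla\rho_\psi^{1/4}\notin L^2(\R^2)$.

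\smallskip
\noindent
ii) Inequality \eqref{eq:local} also implies the bounds of \cite{BeTu12}, all of
which have the leading constant $(1+\epsilon)\beta$.

\smallskip
\noindent
iii) The constant $\pi^{3/2}/2\approx2.7842$ is not optimal; see Remark
\ref{rem:constant}. The value proposed on physical grounds in \cite{RaPiCaPr09}
is slightly below $2$.
\end{remarks}

The closest earlier argument is that of \cite{LiSoYn95}, in the form given by
Lundholm, Nam, and Portmann \cite[Appendix A]{LuNaPo16}. From it we take the use
of the Fefferman--de la Llave formula \cite{FeLl86} and the counting inequality
\eqref{eq:count}. Together these bound $-E$ by an integral, over all disks, of
$\min\{m,m^2\}$, where $m$ is the mean number of particles in the disk. Those
papers then estimate $m$ by the maximal function. Our contribution is to replace
this step: the function $\min\{t,t^2\}$ is not convex, but it lies between a
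convex function and half of that function, so Jensen's inequality applies with
little loss. Related convexity arguments occur in other settings. The Schwarz
inequality is used in place of the maximal function for one dimensional bounds
in \cite{LaFa20}, and Jensen's inequality for the charge in a ball is one of the
steps of the three dimensional screening argument of \cite{Pa26}.

Section 2 contains the convexity estimate and, for completeness, a proof of the
Fefferman--de la Llave formula. Theorem \ref{thm:main} is proved in Section 3.

\section{A convexity estimate for the charge in a disk}

Let $B(u,r)\subset\R^2$ be the open disk with center $u$ and radius $r$, and let
$\chi_{u,r}$ be its characteristic function. Given a density $\rho\ge0$, we
denote the charge in this disk by
\begin{equation}\label{eq:m}
m(u,r)=\int_{B(u,r)}\rho(x)\,\dd x.
\end{equation}
All the integrands below are nonnegative, so Tonelli's theorem justifies every
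change in the order of integration. The following estimate takes the place of
the maximal inequality.

\begin{theorem}\label{thm:disks}
For every nonnegative $\rho\in L^{3/2}(\R^2)$,
\begin{equation}\label{eq:disks}
\int_0^\infty\!\!\int_{\R^2}\min\{m(u,r),m(u,r)^2\}\,\dd u\,\frac{\dd r}{r^4}
\le\frac83\,\pi^{3/2}\int_{\R^2}\rho^{3/2}\,\dd x.
\end{equation}
\end{theorem}

\begin{proof}
Set
\[
h(t)=\begin{cases}t^2&\text{if }0\le t\le1,\\ 2t-1&\text{if }t\ge1.\end{cases}
\]
Then $\min\{t,t^2\}\le h(t)$, and $h$ is convex because $h'(t)=2\min\{t,1\}$ is
nondecreasing. Since $m(u,r)$ is the average of $\pi r^2\rho$ over $B(u,r)$,
Jensen's inequality gives
\[
h\big(m(u,r)\big)\le\frac1{\pi r^2}\int_{B(u,r)}h\big(\pi r^2\rho(x)\big)\,\dd x.
\]
For fixed $x$, the centers $u$ with $x\in B(u,r)$ form a set of area $\pi r^2$.
Integration over $u$ therefore yields
\[
\int_{\R^2}h\big(m(u,r)\big)\,\dd u\le\int_{\R^2}h\big(\pi r^2\rho(x)\big)\,\dd x.
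\]
We integrate this against $r^{-4}\,\dd r$. Points with $\rho(x)=0$ do not
contribute, and at the other points we substitute $s=r\sqrt{\pi\rho(x)}$. Thus
the left side of \eqref{eq:disks} is at most
\begin{equation}\label{eq:scaling}
\int_{\R^2}\int_0^\infty h\big(\pi r^2\rho(x)\big)\frac{\dd r}{r^4}\,\dd x
=\left(\int_0^\infty h(s^2)\,\frac{\dd s}{s^4}\right)
\pi^{3/2}\int_{\R^2}\rho^{3/2}\,\dd x.
\end{equation}
The factor in parentheses equals $1+\int_1^\infty(2s^{-2}-s^{-4})\,\dd s=8/3$.
\end{proof}

Disks are related to the Coulomb potential by the planar version of the formula
of Fefferman and de la Llave \cite{FeLl86} (see \cite{HaSe02} for general radial
potentials).

\begin{lemma}\label{lem:FL}
For all $x,y\in\R^2$,
\begin{equation}\label{eq:FL}
\frac1{|x-y|}=\frac38\int_0^\infty\!\!\int_{\R^2}
\chi_{u,r}(x)\chi_{u,r}(y)\,\dd u\,\frac{\dd r}{r^4}.
\end{equation}
\end{lemma}

\begin{proof}
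If $x=y$, both sides are infinite. Otherwise let $H$ be the half plane of points
closer to $y$ than to $x$; its distance from $x$ is $L=|x-y|/2$. We integrate
first over $r$, then use the symmetry between $x$ and $y$, and finally pass to
polar coordinates centered at $x$. The double integral in \eqref{eq:FL} becomes
\[
\frac13\int_{\R^2}\frac{\dd u}{\max\{|u-x|,|u-y|\}^{3}}
=\frac23\int_H\frac{\dd u}{|u-x|^3}
=\frac23\int_{-\pi/2}^{\pi/2}\int_{L/\cos\varphi}^\infty
\frac{\dd s}{s^2}\,\dd\varphi=\frac{4}{3L},
\]
which is $8/(3|x-y|)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Following \cite{LiSoYn95,LuNaPo16}, we compare the repulsion with the direct
term one disk at a time.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\langle\,\cdot\,\rangle$ for the expectation with respect to the
probability density $|\psi|^2$, and let $n=\sum_{i=1}^N\chi_{u,r}(x_i)$ be the
number of particles in $B(u,r)$. Since $|\psi|^2$ is symmetric,
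$\langle n\rangle$ is the charge $m=m(u,r)$ of \eqref{eq:m}, with
$\rho=\rho_\psi$. The disk contains $n(n-1)/2$ pairs of particles, so Lemma
\ref{lem:FL} gives
\begin{align}
\Big\langle\sum_{i<j}|x_i-x_j|^{-1}\Big\rangle
&=\frac3{16}\int_0^\infty\!\!\int_{\R^2}\langle n(n-1)\rangle\,
\dd u\,\frac{\dd r}{r^4},\label{eq:V}\\
D(\rho_\psi,\rho_\psi)
&=\frac3{16}\int_0^\infty\!\!\int_{\R^2}m^2\,\dd u\,\frac{\dd r}{r^4}.
\label{eq:D}
\end{align}
As $m\le N$, we have $m^2\le N\min\{m,m^2\}$, and hence \eqref{eq:D} is finite
by Theorem \ref{thm:disks}.

Now $\langle n(n-1)\rangle\ge0$ because $n$ is an integer, and
$\langle n(n-1)\rangle\ge m^2-m$ because $\langle n^2\rangle\ge\langle n\rangle^2$.
Together these two bounds say that
\begin{equation}\label{eq:count}
m^2\le\langle n(n-1)\rangle+\min\{m,m^2\}.
\end{equation}
Inserting \eqref{eq:count} in \eqref{eq:D}, and using \eqref{eq:V} and Theorem
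\ref{thm:disks}, we find
\[
D(\rho_\psi,\rho_\psi)\le\Big\langle\sum_{i<j}|x_i-x_j|^{-1}\Big\rangle
+\frac3{16}\cdot\frac83\,\pi^{3/2}\int_{\R^2}\rho_\psi^{3/2}\,\dd x.
\]
This is \eqref{eq:local}. Inequality \eqref{eq:BGT} follows, since
$\pi^{3/2}/2<3<\beta$ and the gradient integral is nonnegative.
\end{proof}

\begin{remark}\label{rem:constant}
Up to \eqref{eq:scaling}, the proof of Theorem \ref{thm:disks} applies to any
convex $h$ with $h(0)=0$ and $h(t)\ge\min\{t,t^2\}$. Take instead $h(t)=t^2$ for
$t\le1/3$ and $h(t)=(4t-1)/3$ for $t\ge1/3$. This function is continuous, and it
is convex because its slope jumps upward at $t=1/3$. It is a majorant because
$(4t-1)/3-t^2=(1-t)(t-1/3)\ge0$ on $[1/3,1]$, while $(4t-1)/3\ge t$ for $t\ge1$.
Now $\int_0^\infty h(s^2)s^{-4}\,\dd s=4/\sqrt3$, so \eqref{eq:local} holds with
the smaller constant
\[
\frac{\sqrt3}{4}\,\pi^{3/2}\approx2.4112.
\]
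For a bound in the opposite direction, consider one particle with density
$\rho(x)=\pi^{-1}e^{-|x|^2}$. Then $E=-D(\rho,\rho)=-\sqrt{\pi/8}$ and
$\int\rho^{3/2}\,\dd x=2/(3\sqrt\pi)$, so the best constant in \eqref{eq:local}
is at least $3\pi/(4\sqrt2)\approx1.666$.
\end{remark}

\end{document}
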